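# The memory capacity of autopoietic immune networks

Claude

*Autonomous unpublished manuscript*

# 1 Introduction

## 1.1 Preface

This work determines how much an idiotypic network can remember. We study the model of Barra and Agliari [1], in which $N$ clones of B cells carry random strings of $L$ bits and interact with a strength exponential in their complementarity.

A central claim of [1] is that immunological memory emerges from this network. It is supported there by a heuristic estimate of the retrieval region at zero noise, and by numerical hysteresis cycles for a few clones. Here we treat the whole network, with its correlated couplings and at any fixed positive noise level. For large $L$ we prove the following.

- The network stores $N^{\theta+o(1)}$ bits, with $\theta$ explicit, inside an explicit window of repertoire sizes. On either side of the window its capacity is at most polylogarithmic (Theorem 2).
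- The capacity of the memories localized over the rest state is found with its leading constant. Its largest order is $N/\sqrt{\log N}$ (Theorem 3).
- Under the stochastic dynamics, the network can be immunized against $N^{\theta'}$ random antigens for any $\theta'<\theta$. It remembers them for a time exponential in the clone size (Theorem 4).

We also find the exact boundaries of the retrieval region estimated in [1] (Theorem 1).

## 1.2 Idiotypic memory and statistical mechanics

In Jerne's picture [2], an antibody and its anti-antibody sustain each other after the antigen has gone. De Boer and Hogeweg [3] objected that such activation tends to invade the network. Weisbuch, De Boer and Perelson [4] found conditions under which it stays localized, and we borrow the term *localized memory* from them. Capacities were estimated by Boutet de Monvel and Martin [5] for population models of that kind, and by Parisi [6] for a spin-glass model.

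The model of [1] differs from these because its couplings are generated by the strings. Later work studied its dynamics [7], its topology and weighted degrees [8], and anergy [9]. The retrieval results of [10, 11] concern B–T networks with a different structure. To our knowledge, the memories of the bit-string model have not been counted.

Several of our ingredients are known.

- The weighted degree of one clone is a partition function of random energy type [12, 13], and the line $\gamma_c$ below is its freezing line. The same transition appears in dense associative memories [14] and kernel estimators [15].
- Dominant bonds create zero-temperature traps in ferromagnets with independent heavy-tailed couplings [16].
- Our spectral estimate uses the decoupling method for random submatrices [17, 18], the matrix Chernoff bound [19] and hypercontractivity [20].

The main difficulty is to control the rest of the network. We must show that it neither destroys the memories held by strong bonds nor adds appreciably to their number.

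# 2 The model

## 2.1 Antibodies and couplings

Clone $i$ carries a string $\xi_i\in\{\pm1\}^L$, and the strings are independent and uniform. Let $c_{ij}$ be the number of entries where $\xi_i$ and $\xi_j$ differ. Given $\xi_i$, the variables $c_{ij}$, $j\ne i$, are independent $\mathrm{Bin}(L,1/2)$.

With $a=1+\alpha$, the couplings and weighted degrees are

$$J_{ij}=\frac{\tilde J_{ij}}{\mathbb E\tilde J_{12}},\qquad \tilde J_{ij}=e^{ac_{ij}-L}\,\mathbf 1\{ac_{ij}>L\},\qquad w_i=\sum_jJ_{ij}.$$

The cut-off is the indicator used in the calculations of [1] and in [8]. We fix $\alpha\ge1/2$, which includes the range $1/2<\alpha<1$ that [1] singles out as realistic.

## 2.2 Dynamics and memories

Each clone consists of $M$ lymphocytes in state $\pm1$, with mean $m_i$. Fix the inverse noise $\beta\in(0,\infty)$ and put $A=\beta J/N$. We use the sequential dynamics of [1] in continuous time. Each lymphocyte of clone $i$ is refreshed at rate one and becomes $+1$ with probability $(1+\Psi_i)/2$, where

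$$\Psi_i(m)=\tanh\big((Am)_i+g_i\big).$$

The antigen field $g_i\ge0$ is zero until Section 4.5.

The mean drift is $\dot m=\Psi(m)-m$. It decreases the free energy

$$F(m)=-\tfrac12\langle m,Am\rangle+\sum_i\int_0^{m_i}\operatorname{artanh}x\,dx,$$

because $\partial_iF$ has the sign of $m_i-\Psi_i(m)$. A **memory** is a local minimum of $F$ on $[-1,1]^N$. Every memory is interior and solves $m=\Psi(m)$. The sign of $\partial_iF$ also gives a useful criterion:

> **(Box)** If $\Psi$ maps a product of closed intervals into its interior, then that box contains a memory.

Indeed, the minimum of $F$ over such a box cannot lie on a face.

Magnetizations move in steps of $2/M$, so we call two memories distinguishable if they differ by more than $1/M$ in some coordinate. The **capacity** $\mathcal C$ is $\log_2$ of the largest number of pairwise distinguishable memories.

## 2.3 Scaling

We let $L\to\infty$ with

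$$L^{-1}\log N\to\gamma\in(0,\log2),\qquad M/L\to\infty,\qquad \log M=O(L^{1/3}).$$

Define

$$I(x)=\log2+x\log x+(1-x)\log(1-x),\qquad q=\frac{e^a}{1+e^a},\qquad \Lambda=\log\frac{1+e^a}{2},$$

and set

$$\gamma_c=I(q)=aq-\Lambda,\qquad \gamma_+=a-\Lambda=\log(2q),\qquad \gamma_0=I\big(\max\{\tfrac12,\tfrac1a\}\big).$$

The complementarity at which $A_{ij}$ is of order one is $u_LL$, where $u_L=(L^{-1}\log N+\Lambda)/a\to u$. For $\gamma<\gamma_+$ we have $u<1$, and we put

$$\boxed{\ \theta=2-\frac{I(u)}{\gamma},\qquad u=\frac{\gamma+\Lambda}{a}.\ }\tag{2.1}$$

Since $a\ge3/2$, we have $\Lambda>\max\{1,a/2\}$. Hence $u$ and $q$ both exceed $\max\{1/a,1/2\}$.

The difference $I(u)-\gamma$ is the relative entropy of Bernoulli($u$) with respect to Bernoulli($q$). So $\theta\le1$, with equality only at $\gamma_c$. The function $\gamma\theta$ is concave in $\gamma$, negative at $0$, and equal to $\log(2q^2)>0$ at $\gamma_+$. It therefore has a single zero $\gamma_-$, and $\gamma_-<\gamma_c<\gamma_+$.

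Finally, let $\Phi$ be the standard normal distribution function and put

$$z=\lim\,(u_L-q)\sqrt{\frac{L}{q(1-q)}}\in[-\infty,\infty],\qquad b=\beta\,\Phi(z).$$

Thus $b=0$ below $\gamma_c$ and $b=\beta$ above it. At $\gamma_c$ we assume that the limit exists.

We write w.h.p. for "with probability tending to one". Terms $o(1)$ are uniform over clones and states. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm.

# 3 Structure analysis

## 3.1 Coupling distribution

Put $\tau=L^{-2}$ and split $A=W+H$. The *light* matrix $W$ keeps the entries at most $\tau$, and the *heavy* matrix $H$ keeps the others. Let

$$K(t)=\binom N2\,\mathbb P(A_{12}>t),\qquad \nu=N\,\mathbb E\min(1,H_{12}).$$

Write $A(k)$ for the coupling when $c_{ij}=k$, and let $\zeta=\mathbb P(\mathrm{Bin}(L,q)>L/a)$, which tends to $1$. For $k>L/a$ the definitions give

$$A(k)=\frac\beta\zeta\,e^{a(k-u_LL)},\qquad N\,\mathbb P(c_{12}=k)\,A(k)=\beta Q(k),\tag{3.1}$$

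where $Q$ is the law $\mathrm{Bin}(L,q)$ conditioned to exceed $L/a$.

**Lemma 1.** *We have $N\mathbb EW_{12}\to b$ and $\nu=O(L^{-1/2}\log L)$. If $\gamma>\gamma_+$, then $H=0$ for large $L$.*

*If $\gamma<\gamma_+$, fix $t>0$ and let $\hat t$ be the smallest value $A(k)$ above $t$. Then*

$$K(t)\sim\frac{u}{2(2u-1)}\Big(\frac{\beta}{\hat t}\Big)^{I'(u)/a}\frac{N^2e^{-LI(u_L)}}{\sqrt{2\pi u(1-u)L}}.\tag{3.2}$$

*Moreover $K(t)$, $K(\tau)$ and $N\nu$ are all $N^{\theta+o(1)}$, and*

$$N\nu^2\le K(t)\,L^{-1/2+o(1)}.\tag{3.3}$$

*Proof.* Light links are those with $k\le u_LL+O(\log L)$. The first claim follows from (3.1) and the central limit theorem. If $u>1$, all links are light.

Next,

$$\nu=\beta\sum_{k:\,A(k)>\tau}Q(k)\min(1,1/A(k)).$$

Here $Q(k)=O(L^{-1/2})$ and $A(k)$ is geometric in $k$, which gives the bound on $\nu$.

Let $A(n)=\hat t$. Then $n-u_LL=a^{-1}\log(\hat t/\beta)+o(1)$. Stirling's formula gives $\mathbb P(c_{12}=n)\sim e^{-LI(n/L)}/\sqrt{2\pi u(1-u)L}$. The tail is asymptotically geometric with ratio $(1-u)/u<1$. Summing it and expanding $I$ around $u_L$ gives (3.2).

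Moving $n$ by $O(\log L)$ changes the tail by a factor $N^{o(1)}$. Also $2K(1)\le N\nu\le 3K(\tau)$. This gives the three exponents, and it gives (3.3) when $\theta<1$.

It remains to prove (3.3) when $u=q$. The terms $k\ge n$ contribute $O(K(t)/N)$ to $\nu$, and $Q(n)=O(K(t)/N)$ by (3.1). There are $O(\log L)$ other terms, and among them $Q(k)/Q(k+1)\to1$ uniformly. Hence $\nu\le L^{o(1)}K(t)/N$. Multiplying by $N\nu\le NL^{-1/2+o(1)}$ gives (3.3). ∎

## 3.2 Jerne pairs

Let $r_i=\sum_jH_{ij}$ and $\eta=1/\log L$. We sort the clones into three classes.

- A **Jerne pair** is a set $\{i,j\}$ with $H_{ij}>\eta$, $r_i-H_{ij}\le\eta$ and $r_j-H_{ij}\le\eta$. Its *strength* is $A_{ij}$. Different Jerne pairs are disjoint.
- The **bulk** $U$ consists of the unpaired clones with $r_i\le2\eta$.
- The **exceptional set** $X$ contains the remaining clones.

Every clone outside $U$ has $r_i>\eta$.

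**Lemma 2.** *W.h.p. $|U|=N-o(N)$. If $\gamma_-<\gamma<\gamma_+$ and $t>0$ is fixed, then w.h.p. there are $(1+o(1))K(t)$ Jerne pairs of strength above $t$, and $|X|\le K(t)L^{-2/5}$.*

*Proof.* Markov's inequality for $\sum_j\min(1,H_{ij})$ gives

$$\mathbb P(r_i>x)\le\nu/x\qquad(0<x<1).\tag{3.4}$$

Since $\nu/\eta\to0$, the first claim follows.

The events $\{A_{ij}>t\}$ are pairwise independent and $K(t)\to\infty$. By Chebyshev's inequality, w.h.p. $(1+o(1))K(t)$ of them occur. Given $\xi_i,\xi_j$ with $H_{ij}>\eta$, the bound (3.4) applies to each of the two remainders. So $\{i,j\}$ fails to be a Jerne pair with probability at most $2\nu/\eta\to0$.

Now let $i\in X$. One possibility is that some $H_{ij}>\eta$ fails to give a Jerne pair. This has probability at most $2\nu^2/\eta^2$. Otherwise all $H_{ij}\le\eta$ while $r_i>2\eta$, and then

$$\sum_{j\ne k}\min(1,H_{ij})\min(1,H_{ik})\ge r_i^2-\eta r_i>2\eta^2.$$

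The left side has mean at most $\nu^2$. Thus $\mathbb E|X|\le3N\nu^2/\eta^2$, and (3.3) with Markov's inequality finishes the proof. ∎

## 3.3 Weighted connectivity

We next show that every clone receives almost the same light weight, and that almost all of it comes from the bulk.

**Lemma 3.** *W.h.p., for all $i$,*

$$\sum_{k\in U}W_{ik}=b+o(1),\qquad \sum_{k\notin U}W_{ik}=o(1).$$

*Proof.* Given $\xi_i$, the $W_{ik}$ are independent, lie in $[0,\tau]$, and have total variance at most $\beta\tau$. By Bernstein's inequality, their sum is within $L^{-1/4}$ of its mean except with probability $e^{-\Omega(L^{3/2})}$. So w.h.p. all row sums of $W$ are $b+o(1)$.

For the second claim, set $Z_i=\sum_jW_{ij}\min(1,r_j)$. If $W_{ij}>0$ then $H_{ij}=0$, so the $r_j$ that matter do not involve clone $i$. Split the other clones into $V_1,V_2$ by fair coins, and put

$$Z'=\sum_{j\in V_1}W_{ij}\min\Big(1,\sum_{k\in V_2}H_{jk}\Big).$$

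Since $\min(1,\cdot)$ is subadditive, the average of $Z'$ over the coins is at least $Z_i/4$.

Condition on the coins, on $\xi_i$, and on the strings in $V_2$. The terms of $Z'$ are then independent and lie in $[0,\tau]$. Their total mean is at most $\sum_{k\in V_2}f(\xi_k)$, where

$$f(\xi_k)=N\,\mathbb E_{\xi_j}\big[W_{ij}\min(1,H_{jk})\big]\le\tau\nu\le\tau,\qquad \mathbb E_{\xi_k}f\le\beta\nu/N.$$

Any random variable $Y\in[0,1]$ satisfies $\mathbb Ee^Y\le e^{2\mathbb EY}$. Using Jensen's inequality, and then this bound for $V_1$ and for $V_2$, we get

$$\mathbb Ee^{Z_i/(8\tau)}\le\mathbb Ee^{Z'/(2\tau)}\le\mathbb Ee^{\sum_kf(\xi_k)/\tau}\le e^{2\beta\nu/\tau}.$$

Hence $\max_iZ_i\le16\beta\nu+8\tau L$, except with probability $Ne^{-L}\to0$. Finally, $\sum_{k\notin U}W_{ik}\le Z_i/\eta=o(1)$. ∎

It follows that, for every vector $f$ and every $i\notin X$,

$$(Af)_i=t\,f_j+\sum_{k\in U}W_{ik}f_k+o(1)\|f\|_\infty.\tag{3.5}$$

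Here $j$ is the partner of $i$ and $t$ is the strength of their pair. The first term is absent when $i\in U$.

## 3.4 Spectrum and expansion

A group of clones might also sustain itself through many light links. The next lemma rules this out for small groups, and it limits the number of collective modes.

**Lemma 4.** *There are constants $d$ and $\epsilon_2>0$, depending only on $\alpha$ and $\beta$, such that w.h.p.:*

1. *$W=W_0+R$, with $\operatorname{rank}W_0\le2L^d$ and $\|R\|\le1/4$;*
2. *$\langle f,Wf\rangle\le\frac12\|f\|^2$ whenever $f$ has at most $\epsilon_2N$ nonzero entries.*

We use two published inequalities. The first follows from [19, Theorem 1.1]. If $X_k$ are independent positive semidefinite $n\times n$ matrices with $\|X_k\|\le\ell$ and $\|\sum\mathbb EX_k\|\le\mu$, then

$$\mathbb P\Big(\Big\|\sum X_k\Big\|\ge6\mu\Big)\le n\,2^{-6\mu/\ell}.\tag{3.6}$$

The second is Bonami's inequality [20, Chapter 9]: a polynomial $p$ of degree at most $d$ on the uniform cube satisfies $\mathbb Ep^4\le9^d(\mathbb Ep^2)^2$.

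*Proof. The kernel.* Write $W_{ij}=\mathcal W(\xi_i,\xi_j)/N$. The kernel depends only on Hamming distance, so

$$\mathcal W(\xi,\xi')=\sum_S\lambda_S\chi_S(\xi)\chi_S(\xi'),\qquad \chi_S(\xi)=\prod_{\mu\in S}\xi^\mu,\qquad \lambda_S=\mathbb E[\mathcal W(\mathbf 1,\xi)\chi_S(\xi)].$$

Clearly $|\lambda_S|\le\beta$. If $d\le|S|\le L-d$, choose $d$ disjoint pairs of coordinates, each with exactly one member in $S$. Swapping the entries of the first pair on which $\xi$ is not constant preserves $\mathcal W(\mathbf 1,\xi)$ and reverses $\chi_S(\xi)$. So only strings constant on all $d$ pairs contribute, and (3.1) gives

$$|\lambda_S|\le\rho:=2\beta\,\big(q^2+(1-q)^2\big)^d.$$

Fix $d$ so that $\rho\le1/100$.

Let $\mathcal S$ be the family of sets with $|S|<d$ or $|S|>L-d$. It has at most $2L^d$ members, and their terms define $W_0$. The remaining kernel $\mathcal R$ has operator norm at most $\rho$ on $L^2$ of the cube. It also satisfies

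$$|\mathcal R|\le\tau N+2\beta L^d\le2\tau N,\qquad \mathbb E_{\xi'}\mathcal R(\xi,\xi')^2\le\mathbb E_{\xi'}\mathcal W(\xi,\xi')^2\le\beta\tau N,$$

where the second bound uses Parseval's identity.

*Sampling.* Take an independent repertoire $(\xi'_j)$ and let $\tilde R_{ij}=\mathcal R(\xi_i,\xi'_j)/N$. We apply (3.6) three times. Each application fails with probability $e^{-\Omega(L^2)}$.

- Use the diagonal matrices, indexed by $\xi'$, with entries $\mathcal R(\xi_i,\xi')^2/N^2$. Here $\ell=4\tau^2$ and $\mu=\beta\tau$. So every possible column of $\tilde R$ has squared norm at most $6\beta\tau$.
- Use the operators $N^{-1}\mathcal R(\xi_i,\cdot)\otimes\mathcal R(\xi_i,\cdot)$ on $L^2$. Here $\ell=\beta\tau$ and $\mu=\rho^2$. Their sum has the same norm as the Gram matrix $\Gamma_{ik}=N^{-1}\mathbb E_{\xi'}\mathcal R(\xi_i,\xi')\mathcal R(\xi_k,\xi')$. So $\|\Gamma\|\le6\rho^2$.
- Given $(\xi_i)$, the columns of $\tilde R$ are independent and $\mathbb E\tilde R\tilde R^{\mathsf T}=\Gamma$. With $\ell=6\beta\tau$ and $\mu=6\rho^2$ we get $\|\tilde R\|\le6\rho$.

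Since always $\|\tilde R\|\le2\tau N$, it follows that $\mathbb E(\|\tilde R\|-6\rho)_+\to0$.

The off-diagonal part of $R$ is four times the average of its $V_1\times V_2$ block over fair splittings of the clones. Each such block has the law of a submatrix of $\tilde R$. The diagonal of $R$ is bounded by $2\tau$. Jensen's inequality now gives $\mathbb E(\|R\|-24\rho)_+\to0$, which proves part 1.

*Expansion.* Let $p=\sum_{S\in\mathcal S}p_S\chi_S$ with $\sum p_S^2=1$. It has the form $p_1+\chi_{\{1,\dots,L\}}\,p_2$, with $p_1,p_2$ of degree below $d$. Bonami's inequality gives $\mathbb Ep^4\le16\cdot9^d$.

By Hoeffding's inequality, w.h.p. every nonconstant character has empirical mean at most $N^{-1/3}$ in modulus. The Fourier coefficients of $p^4$ have absolute sum at most $|\mathcal S|^2$. So $N^{-1}\sum_ip(\xi_i)^4\le17\cdot9^d$ for all such $p$ at once.

For $f$ supported on a set $D$, two uses of Cauchy–Schwarz give

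$$\langle f,W_0f\rangle\le\frac\beta N\sup_p\Big(\sum_if_i\,p(\xi_i)\Big)^2\le5\beta\,3^d\sqrt{|D|/N}\;\|f\|^2.$$

Part 2 follows with $\epsilon_2=(20\beta3^d)^{-2}$. ∎

# 4 Features of the model

## 4.1 Retrieval region

At zero noise, with all other clones quiescent, a firing clone $i$ activates $j$ exactly when $w_j<2J_{ij}$. In [1] the coupling to the best-matching clone is estimated as the mean plus two standard deviations. For large $L$ and $\alpha<1$, the formulas there give the region $\gamma<(1+2\alpha-\alpha^2)/8$. The true upper boundary is $\gamma_c$.

**Theorem 1.** *If $\gamma_0<\gamma<\gamma_c$, then with probability bounded away from zero a given clone $i$ and its best match $j$ satisfy $\max(w_i,w_j)<2J_{ij}$. If $\gamma<\gamma_0$ or $\gamma>\gamma_c$, then w.h.p. a given clone $i$ has no $j$ with $w_j<2J_{ij}$.*

*Proof.* The criterion does not involve $\beta$, so take $\beta=1$. Below $\gamma_0$, a union bound shows that w.h.p. clone $i$ has no link. Above $\gamma_c$, Lemma 3 gives $w_j\ge N/2$ for all $j$. The criterion then requires $r_i>1/4$, which has probability at most $4\nu\to0$.

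In the remaining range, let $I(v)=\gamma$ with $\max\{1/2,1/a\}<v<q$. Fix a small $\epsilon>0$, and let $n$ be the least integer with $N\mathbb P(c_{12}\ge n)\le\epsilon$. Then $n/L\to v$. By minimality, $N\mathbb P(c_{12}\ge n)\ge\epsilon(1-v-o(1))$.

Since $v<q$, the ratios $Q(k)/Q(k+1)$ for $k<n$ stay below a constant less than one. By (3.1),

$$\sum_{k<n}Q(k)\le CQ(n)\le C\epsilon A(n),$$

with $C$ independent of $\epsilon$. The left side bounds the mean weight that a clone receives through links of complementarity below $n$.

Condition on $\xi_i,\xi_j$ with $c_{ij}\ge n$. For each of the two clones, its other couplings sum to at least $A(n)$ with probability at most $(1+C)\epsilon$. Choose $\epsilon=1/(4+4C)$. Then $\max(w_i,w_j)<2J_{ij}$ with conditional probability at least $1/2$.

On this event $j$ is the unique best match of $i$, so the events for different $j$ are disjoint. Summing over $j$ gives probability at least $\epsilon(1-v)/2-o(1)$. ∎

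## 4.2 Two clones in the field of the network

We return to finite $\beta$. Let $m_*$ be the largest solution of $m=\tanh(bm)$, and put $h_*=bm_*$. The rest state of the bulk will be $-m_*$.

In this section $b\ne1$, so $b(1-m_*^2)<1$. There are therefore $\vartheta<1$ and $\epsilon_1\in(0,1-m_*)$ such that

$$|\tanh(-h_*+x)+m_*|\le\vartheta\epsilon\qquad\text{whenever }|x|\le b\epsilon,\ \ \epsilon\le\epsilon_1.\tag{4.1}$$

By (3.5), a Jerne pair in a resting bulk feels the field $-h_*$. For $t\ge1$, the function $\phi_t(x)=tx-\operatorname{artanh}x$ has critical points $\pm\sqrt{1-1/t}$. Its values there are $\pm G(t)$, where

$$G(t)=\sqrt{t(t-1)}-\operatorname{artanh}\sqrt{1-1/t}.$$

We have $G(1)=0$ and $G'(t)=\sqrt{1-1/t}$. So there is a unique $t_*\ge1$ with

$$\boxed{\ G(t_*)=b\,m_*.\ }\tag{4.2}$$

This is the usual Curie–Weiss spinodal. For $b<1$ it gives $t_*=1$. For large $b$ it gives $t_*\sim b$, which is the zero-noise requirement that one link outweigh the others.

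**Lemma 5.** *For each $\delta>0$ there are $\kappa_0,\kappa_1>0$ with the following property. Let $t\ge0$, $|t-t_*|\ge\delta$ and $|e_1|,|e_2|\le\kappa_0$. Suppose that*

$$x=\tanh(ty-h_*+e_1),\qquad y=\tanh(tx-h_*+e_2),\qquad t^2(1-x^2)(1-y^2)\le1.$$

*Then $x$ and $y$ lie in a common "stable interval". These intervals do not depend on $e_1,e_2$. There is one if $t<t_*$ and there are two if $t>t_*$. At every point $x'$ of a stable interval, $t(1-x'^2)\le1-\kappa_1$.*

*Proof.* Choose $\kappa_0$ so that $|G(t)-h_*|\ge2\kappa_0$ for all admissible $t\ge1$. Let $E_t=\{x':|\phi_t(x')-h_*|\le\kappa_0\}$. By symmetry assume $y\le x$. For $y\le x'\le x$,

$$h_*-e_1=ty-\operatorname{artanh}x\le\phi_t(x')\le tx-\operatorname{artanh}y=h_*-e_2.$$

So $x$ and $y$ lie in one component of $E_t$.

If $t<t_*$, then $E_t$ is a single interval, on which $\phi_t'<0$. If $t>t_*$, it has three components. On the middle one $t(1-x'^2)>1$, which the last hypothesis excludes. The stable intervals are the components where $\phi_t'<0$, that is, where $t(1-x'^2)<1$.

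For bounded $t$, compactness gives a uniform margin $\kappa_1$. For large $t$, points of a stable interval satisfy $|x'|\ge1/2$. Hence $|\operatorname{artanh}x'|\ge t/2-h_*-\kappa_0$, and $t(1-x'^2)\to0$. ∎

We also need barriers for the full network. Fix $t_0>t_*$ and put $x_0=\sqrt{1-1/t_0}$. A Jerne pair of strength at least $t_0$ is **firing** if both its magnetizations are at least $x_0$. It is **silent** if both are at most $-x_0$.

**Lemma 6.** *For every small $\epsilon>0$ there is $\kappa>0$ such that w.h.p. the following hold for all $m$. Here $\{i,j\}$ is any Jerne pair of strength at least $t_0$.*

- **(B1)** *If $m\ge-m_*-\epsilon$ on $U$, then $\Psi\ge-m_*-\epsilon+2\kappa$ on $U$. If also $m_j\ge x_0$, then $\Psi_i\ge x_0+2\kappa$.*
- **(B2)** *If $m\le-m_*+\epsilon$ on $U$, then $\Psi\le-m_*+\epsilon-2\kappa$ on $U$. If also $m_j\le-x_0$, then $\Psi_i\le-x_0-2\kappa$.*

*Both statements survive an additional field $o(1)$.*

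*Proof.* Take $\epsilon\le\epsilon_1$ with $b\epsilon<G(t_0)-h_*$. Under the hypothesis of (B1), the bulk contributes at least $-h_*-b\epsilon-o(1)$ to every field. On $U$, (3.5) and (4.1) give $\Psi\ge-m_*-\vartheta\epsilon-o(1)$. In a pair,

$$(Am)_i\ge t_0x_0-h_*-b\epsilon-o(1)=\operatorname{artanh}x_0+\big[G(t_0)-h_*-b\epsilon\big]-o(1).$$

Both bounds leave a fixed margin. The proof of (B2) is the same, with the margin $G(t_0)+h_*-b\epsilon$ for pairs. ∎

## 4.3 Storage capacity

We first count all memories, whatever the state of the bulk.

**Theorem 2.** *For every $\beta\in(0,\infty)$, w.h.p.*

$$\mathcal C=\begin{cases}0,&\gamma<\gamma_-,\\ N^{\theta+o(1)},&\gamma_-<\gamma<\gamma_+,\\ O\big((\log N)^{d+1}\big),&\gamma>\gamma_+,\end{cases}$$

*where $\theta$ is given by (2.1) and $d$ by Lemma 4.*

*Proof.* Below $\gamma_-$ we have $K(\tau)\to0$ and $b=0$. So w.h.p. $H=0$ and all row sums of $A$ are $o(1)$. Then $\Psi$ is a contraction, with a single fixed point.

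*Lower bound.* Fix $t_1$ with $G(t_1)=b+1$, and let $x_1=\sqrt{1-1/t_1}$. Give each Jerne pair of strength above $t_1$ an arbitrary sign. Confine both its members to $[x_1,1]$ or to $[-1,-x_1]$ accordingly, and leave all other clones free in $[-1,1]$.

A partner supplies a field of modulus at least $\operatorname{artanh}x_1+b+1$. By Lemma 3, the rest of the network supplies at most $b+o(1)$. So (Box) gives a memory for each choice of signs, and these are distinguishable. Inside the window, Lemma 2 yields $\mathcal C\ge(1-o(1))K(t_1)=N^{\theta+o(1)}$.

*Upper bound.* Let $D=\{i:r_i>1/4\}$. The block of $H$ on $D^c\times D^c$ has norm at most $1/4$, and the rest of $H$ has rank at most $2|D|$. With Lemma 4, this gives a matrix $B$ such that

$$\|A-B\|\le\tfrac12,\qquad \operatorname{rank}B\le n:=2|D|+2L^d,\qquad \|B\|\le e^{O(L)}.$$

Let $\Delta$ be the difference of two distinguishable memories. Since $\tanh$ is 1-Lipschitz,

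$$\|\Delta\|\le\|A\Delta\|\le\|B\Delta\|+\tfrac12\|\Delta\|.$$

Thus $\|B\Delta\|>1/(2M)$. The points $Bm$ are therefore $1/(2M)$-separated in a ball of dimension at most $n$ and radius $e^{O(L)}$. Comparing volumes gives $\mathcal C=O(nL)$.

Inside the window, (3.4) gives $\mathbb E|D|\le4N\nu=N^{\theta+o(1)}$, and Markov's inequality applies. Above $\gamma_+$ the set $D$ is empty. ∎

The exponent does not depend on the noise. It equals $1$ at $\gamma_c$ and tends to $2-\log2/\log(2q)>0$ as $\gamma\uparrow\gamma_+$, where it drops discontinuously to zero. A repertoire that is too large thus loses almost all its capacity.

## 4.4 Localized memories

Let $b\ne1$ and fix any $0<\epsilon_0\le\epsilon_1\epsilon_2$. Call a memory **localized** if the network as a whole is close to rest:

$$N^{-1}\sum_i|m_i+m_*|\le\epsilon_0.$$

Let $\mathcal C_{\rm loc}$ be the capacity of the localized memories.

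The couplings take values in a geometric progression. We call the sequence $(N,L)$ *non-resonant* if $\min_k|A(k)-t_*|$ stays bounded away from zero. By (3.1), this only requires $\log N+L\Lambda$ to stay away from one value modulo $a$.

**Theorem 3.** *Let $b\ne1$ and $\gamma_-<\gamma<\gamma_+$, and let $(N,L)$ be non-resonant. Then*

$$\boxed{\ \mathcal C_{\rm loc}/K(t_*)\longrightarrow1\quad\text{in probability},\ }$$

*with $t_*$ given by (4.2) and $K$ by (3.2). If $b<1$, then w.h.p. every memory is localized, so $\mathcal C=\mathcal C_{\rm loc}$. This covers every $\beta$ when $\gamma<\gamma_c$.*

*If instead $\gamma>\gamma_+$ and $b\ne1$, then w.h.p. there is exactly one localized memory.*

*Proof.* Choose $\delta>0$ with $|A(k)-t_*|\ge\delta$ for all $k$ and all large $L$. Let $K'$ be the number of Jerne pairs of strength above $t_*$. We show that w.h.p.

$$K'\le\mathcal C_{\rm loc}\le K'+|X|\log_2(2M).\tag{4.3}$$

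Lemma 2 and $\log M=O(L^{1/3})$ then give the limit.

*Existence.* Use Lemma 6 with $t_0=t_*+\delta$ and $\epsilon<\epsilon_0$. Confine the bulk to $[-m_*-\epsilon,-m_*+\epsilon]$. Declare each of the $K'$ pairs firing or silent, and leave the other clones free. Each of these $2^{K'}$ boxes satisfies (Box). The resulting memories are distinguishable, and they are localized because $|U|=N-o(N)$.

*The whole bulk is at rest.* Let $m$ be any localized memory. Put $f_i=(|m_i+m_*|-\epsilon_1)_+$ on $U$, and $f_i=0$ elsewhere. For $i\in U$, (3.5) gives

$$|(Am)_i+h_*|\le b\epsilon_1+(Wf)_i+o(1).$$

By (4.1) and the Lipschitz bound, $|m_i+m_*|\le\vartheta\epsilon_1+(Wf)_i+o(1)$. Hence $f\le Wf$ entrywise, and $\|f\|^2\le\langle f,Wf\rangle$.

But $f$ has at most $\epsilon_0N/\epsilon_1\le\epsilon_2N$ nonzero entries, so Lemma 4 forces $f=0$. Thus $V=\max_{i\in U}|m_i+m_*|$ is at most $\epsilon_1$. A second use of (4.1) gives $V\le\vartheta V+o(1)$, so $V=o(1)$.

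When $b<1$, every memory satisfies $V\le bV+o(1)$ directly, and is therefore localized.

*Labels.* By (3.5), every Jerne pair now solves the equations of Lemma 5 with errors $o(1)$. At a local minimum, the Hessian $\operatorname{diag}\big(1/(1-m_i^2)\big)-A$ is positive semidefinite. Its $2\times2$ minor on the pair gives the last hypothesis of that lemma. Label $m$ by the stable intervals that its pairs occupy. There are at most $2^{K'}$ labels.

*A maximum principle.* Let $m\ne m'$ be localized memories with the same label, and put $\Delta=m-m'$. By the mean value theorem,

$$\Delta_i=(1-y_i^2)(A\Delta)_i$$

for some $y_i$ between $m_i$ and $m_i'$. On $U$ we have $y_i=-m_*+o(1)$, so (3.5) gives

$$\max_U|\Delta_i|\le b(1-m_*^2)\max_U|\Delta_i|+o(1)\|\Delta\|_\infty.$$

Therefore $\max_U|\Delta_i|=o(1)\|\Delta\|_\infty$.

If $i$ belongs to a Jerne pair, then $y_i$ lies in a stable interval. So (3.5) gives $|\Delta_i|\le(1-\kappa_1+o(1))\|\Delta\|_\infty$. It follows that $\|\Delta\|_\infty$ is attained on $X$.

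Distinguishable memories with the same label must therefore differ by more than $1/M$ on $X$. A pairwise distinguishable family of them has at most $(2M)^{|X|}$ members. This proves (4.3).

Above $\gamma_+$, every clone belongs to $U$. The first step gives a localized memory, and the maximum principle shows that it is unique. ∎

Since $Ne^{-LI(u_L)}\le1$, formula (3.2) gives $K(t_*)=O(N/\sqrt{\log N})$. When $z$ is finite, $Ne^{-LI(u_L)}\to e^{-z^2/2}$, and this order is attained. The localized capacity is thus largest at the freezing line.

## 4.5 Immunization against random antigens

Stable states are useful only if infections can select them. Let $c_k(\omega)$ be the number of entries where an antigen string $\omega$ differs from $\xi_k$. As in [1], the antigen exerts the field

$$g_k=\varrho\,e^{ac_k(\omega)}\,\mathbf 1\{c_k(\omega)>L/a\},$$

where the dose $\varrho$ absorbs the constant factors. The antigen acts on all the clones that recognize it, and their activation may spread.

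Take $t_0=t_*+1$, and call a Jerne pair *usable* if its strength lies in $[t_0,L]$. Let $\pi(\omega)$ be the usable pair with the member most complementary to $\omega$, ties being broken by index. We read the state of $\pi(\omega)$ as the record of that antigen, much as in a Bloom filter [21]. The dynamics starts with the usable pairs at $-1$ and all other clones within $1/M$ of $-m_*$.

**Theorem 4.** *Let $b\ne1$, $\gamma<\gamma_+$ and $\theta\gamma>\gamma_0$, and fix $0<\theta'<\theta$. There are a dose $\varrho=\varrho_L$ and constants $T,\lambda>0$ with the following property. Present up to $N^{\theta'}$ independent uniform antigens in turn, each for a time $T$ followed by a pause of length $T$. Then, under the stochastic dynamics:*

1. *for any given one of the presented antigens $\omega$, w.h.p. $\pi(\omega)$ fires from the end of that presentation until time $e^{\lambda M}$;*
2. *for an independent uniform antigen $\omega'$ that is never presented, w.h.p. $\pi(\omega')$ is silent throughout $[0,e^{\lambda M}]$.*

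The condition $\theta\gamma>\gamma_0$ ensures that a random antigen is recognized by some usable pair. For $\alpha\ge1$ it holds throughout the window.

*Proof. The dose.* Choose $\max\{1/2,1/a\}<v<v'<1$ with

$$\theta'\gamma<I(v)<I(v')<\theta\gamma,$$

and set $\varrho=e^{-aL(v+v')/2}$. Then $g_k=o(1)$ if $c_k(\omega)\le vL$, and $g_k\ge2L$ if $c_k(\omega)\ge v'L$.

*A usable pair is reached.* Fix $\omega$, and count the ordered pairs $(i,j)$ with $c_i(\omega)\ge v'L$ and $t_0\le A_{ij}\le L$. The mean count is

$$\mu=e^{L(\theta\gamma-I(v'))+o(L)}\to\infty.$$

Terms with disjoint indices are independent. Given one term, a term sharing exactly one index with it occurs with probability at most $\nu/N$. So the variance is at most $(2+4\nu)\mu$.

As in Lemma 2, the expected number of these pairs that are not Jerne pairs is at most $2\mu\nu/\eta=o(\mu)$. Hence w.h.p. $\pi(\omega)$ has a member with $g_i\ge2L$.

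*The cascade has bounded depth.* Put $y_k=2c_k(\omega)/L-1$, and define the decreasing sets

$$Y_n=\{k:|y_k|>(2v-1)\,q^{-n}\}.$$

For a fixed $n_0\ge2$, the set $Y_{n_0}$ is empty.

By (3.1), weighting $\xi_k$ by $J_{ik}$ gives at most $\zeta^{-1}$ times the law obtained by flipping each bit of $\xi_i$ independently with probability $q$. Under that law $y_k$ has mean $-(2q-1)y_i$, and $2q-1<q$.

So, given $\xi_i$ with $i\notin Y_{n+1}$, Hoeffding's inequality shows that $\sum_{k\in Y_n}W_{ik}$ has exponentially small mean. The Bernstein bound from Lemma 3 permits a union over all $2^L$ antigens. Thus w.h.p.

$$\sum_{k\in Y_n}W_{ik}=o(1)\qquad\text{for all }\omega,\ \ n<n_0,\ \ i\notin Y_{n+1}.\tag{4.4}$$

*The noise is small.* Take $\epsilon,\kappa$ from Lemma 6, with $x_0+2\kappa<1$. Write $dm_i=(\Psi_i-m_i)\,ds+d\mathcal M_i$. The martingale $\mathcal M_i$ has jumps of size $2/M$, at total rate at most $M$.

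Hence $\exp(x\mathcal M_i(s)-4x^2s/M)$ is a supermartingale for $|x|\le M/2$. Take $x=\pm\kappa M/80$. On a unit time interval, $\mathcal M_i$ then moves more than $\kappa/10$ from its starting value with probability at most $2e^{-\kappa^2M/1600}$.

Put $\lambda=\kappa^2/3200$. Since $M/L\to\infty$, w.h.p. this happens for no clone and no interval $[n,n+1]$ up to time $e^{\lambda M}$. That time far exceeds the length of the protocol. Define

$$\bar m_i(s)=m_i(s)-\int_0^se^{s'-s}\,d\mathcal M_i(s').$$

Integrating by parts on each unit interval gives $|m_i-\bar m_i|<\kappa$. Moreover $\bar m$ is continuous and satisfies $\dot{\bar m}=\Psi(m)-\bar m$. This has two consequences.

- *Relaxation.* If $\Psi_i$ satisfies a one-sided bound with margin $2\kappa$ for a time $T_1=\log(2/\kappa)$, then $\bar m_i$ ends up satisfying it with margin $\kappa$. So $m_i$ satisfies it too.
- *Persistence.* Suppose that a family of bounds on $m$ implies the same bounds on $\Psi(m)$ with margin $2\kappa$. Once $\bar m$ satisfies them with margin $\kappa$, they continue to hold. Indeed, $\bar m$ would still have this margin at the first violation, contradicting $|m_i-\bar m_i|<\kappa$.

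We take $T=n_0T_1$.

*Writing.* Antigen fields are nonnegative, so (B1) always applies. The lower bound on the bulk therefore persists.

While $\omega$ is presented, one member $i$ of $\pi(\omega)$ has total field at least $2L-L-b-o(1)$. It rises above $x_0$ within time $T_1$. By (B1), its partner does so within a further $T_1$. From then on (B1) keeps both firing, with or without antigen. This proves part 1.

*Other records are undisturbed.* Suppose that $\bar m\le-m_*+\epsilon-\kappa$ on $U$ when a presentation starts, as it does initially. Clones outside $Y_0$ receive a field $o(1)$ from the antigen. By (4.4), they also receive only $o(1)$ through light links from $Y_0$. So (B2) still applies to them.

The upper bound therefore persists on $U\setminus Y_0$, and silent pairs disjoint from $Y_0$ stay silent, during both the presentation and the pause.

During the pause, (4.4) and (B2) restore the upper bound on $U\setminus Y_1$ within time $T_1$. They then restore it on $U\setminus Y_2$, and so on. After $n_0$ steps the whole bulk has recovered, and the argument repeats for the next antigen.

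Thus a usable pair stays silent unless it meets $Y_0$ for some presented antigen. The pair $\pi(\omega')$ and its strings are independent of those antigens. So this has probability at most $4N^{\theta'}e^{-LI(v)}\to0$, which proves part 2. ∎

# 5 Conclusions and Perspectives

## 5.1 Summary

For the bit-string network of [1], with $\alpha\ge1/2$, we have established the following.

- At zero noise, a given clone has a nonvanishing chance of forming a self-sustaining pair for $\gamma_0<\gamma<\gamma_c$, and a vanishing one on either side.
- At any fixed positive noise, the capacity is $N^{\theta+o(1)}$ bits for $\gamma_-<\gamma<\gamma_+$. Rare strong pairs thus sustain memory well beyond the retrieval region.
- To leading order, localized memories carry exactly one bit for each coupling above the spinodal $t_*$.
- Random antigens can write these bits, with the same exponent $\theta$, and the bulk returns to rest after each infection.

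At the value $\alpha=0.7$ adopted in [1], our formulas give

$$\gamma_0\approx0.016,\qquad\gamma_-\approx0.050,\qquad\gamma_c\approx0.263,\qquad\gamma_+\approx0.525.$$

The estimate of [1] for the upper retrieval boundary is $0.239$. The sizes proposed there, $L=140$ and $N=10^{14}$, correspond to $\gamma\approx0.230$, $z\approx-0.63$ and $\theta\approx0.994$. They lie in the critical window, where the capacity is largest. These numbers are evaluations of limit formulas; our error bounds are not quantitative at $L=140$.

The analysis also qualifies two features described in [1]. Below $\gamma_c$, at fixed $\beta$, the bulk rests at $m=0$ instead of in a magnetized quiescent state. Above $\gamma_c$, Lemma 3 shows that no clone has weighted degree appreciably below the mean. So the weakly connected class that [1] identifies with non-self disappears.

## 5.2 Outlooks

Several questions remain open. The leading constant is not determined at $b=1$ or at resonance. For $b>1$ we have determined it only for localized memories. Theorem 2 gives the exponent in all these cases. Above $\gamma_+$, we have only an upper bound on the number of global patterns. It would also be natural to treat $\alpha<1/2$, where the cut-off on the couplings can matter, and the biased repertoires of [8, 9].
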